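\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem*{problem}{Chern Problem for Static Spaces}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Static spaces with Ricci tensor of constant length]{A Chern-type theorem for vacuum static spaces in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a complete $n$-dimensional vacuum static space with scalar curvature $R>0$, and let $S$ be the squared length of its Ricci tensor. We prove that if $S$ is constant, then
\[ S=\Big(n-2+\frac1m\Big)\frac{R^2}{(n-1)^2}\qquad\text{for some } m\in\{1,\dots,n-2,n\}. \]
Each of these values occurs. We also show that the static potential is isoparametric and that, for $n=4$, the universal cover of $M$ is $\mathbb S^4$, $\mathbb S^2\times\mathbb S^2$ or $\mathbb R\times\mathbb S^3$.
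\end{abstract}

\maketitle

\section{Introduction}

A connected Riemannian manifold $(M^n,g)$, $n\ge3$, is a \emph{vacuum static space} if it carries a smooth function $f\not\equiv0$ with
\begin{equation}\label{static}
\nabla^2f-(\Delta f)g=f\Ric .
\end{equation}
These spaces are the time slices of static Einstein spacetimes. Fischer and Marsden \cite{FM} met them in 1975 as the metrics at which the linearized scalar curvature fails to be surjective. Their scalar curvature $R$ is constant \cite{FM,Cor}, and it is positive when $M$ is closed and $f$ is not constant. A compact solution with nonempty boundary, such that $f>0$ in the interior and $f=0$ on the boundary, is called a \emph{static triple}. It also has $R>0$.

Kobayashi \cite{Kob} and Lafontaine \cite{Laf} classified the locally conformally flat static spaces. Later classifications assume that the Bach tensor vanishes \cite{QY} or that the curvature is harmonic \cite{KS}. Ambrozio \cite{Amb} proved a pinching theorem in dimension three. In higher dimensions, the examples of Gibbons, Hartnoll and Pope \cite{GHP} show that there are many further solutions.

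Since $R$ is always constant, the first curvature invariant that can vary is $S=|\Ric|^2$. It is constant on the products
\[ \mathbb S^m\times E^{n-m},\qquad \Ric_E=m\,g_E,\qquad 1\le m\le n, \]
where $\mathbb S^m$ is the unit sphere and $f$ is a coordinate function on it. Here $m\neq n-1$, because a curve has no Ricci curvature. These products satisfy $S=\alpha(n,m)R^2$, where
\[ \alpha(n,m)=\frac1{(n-1)^2}\Big(n-2+\frac1m\Big). \]
Chern's conjecture \cite{CdK,PT} predicts that the second fundamental form of a closed minimal hypersurface of a sphere can have constant length only for a discrete set of lengths. Its counterpart here is the following.

\begin{problem}
Consider the complete $n$-dimensional vacuum static spaces with $R>0$ and constant $S$. Do the values of $S/R^2$ form a discrete set? More strongly, is each such space locally a rescaling of one of the products above?
\end{problem}

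In dimension three, Xu and Ye \cite{XY} studied the closed case, and Cheng and Wei \cite{CW} classified the complete static spaces with $R\ge0$ and constant $S$. For $R>0$ the result is as follows.

\begin{thmA}
A complete three-dimensional vacuum static space with $R>0$ and constant $S$ is covered, up to scale, by $\mathbb S^3$ or $\mathbb R\times\mathbb S^2$.
\end{thmA}

In dimension three the Ricci tensor determines the curvature. For $n\ge4$ the Simons-type formula for $S$ contains the Weyl tensor, on which there is no hypothesis. To our knowledge neither question has been answered for any $n\geq4$.

A related discreteness theorem is due to Fern\'andez-L\'opez and Garc\'ia-R\'io \cite{FG}.

\begin{thmA}
If a complete gradient Ricci soliton $\Ric+\nabla^2f=\lambda g$ with $\lambda\ne0$ has constant scalar curvature, then $R\in\{0,\lambda,\dots,n\lambda\}$.
\end{thmA}

He, Petersen and Wylie \cite{HPW} have a similar result for warped product Einstein metrics with fibre of dimension at least two. In both settings, constancy of $R$ makes $|\nabla f|^2$ a function of $f$ at once. For static spaces it gives no such information.

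We answer the first question in every dimension and determine the set of values.

\begin{theorem}\label{T1}
Let $(M^n,g,f)$ be a complete vacuum static space with $R>0$, or a static triple. If $S$ is constant, then
\[ S=\alpha(n,m)R^2\qquad\text{for some } m\in\{1,\dots,n-2,n\}. \]
\end{theorem}

In the complete case, the closure of each component of $\{f>0\}$ is a static triple (Lemma \ref{myers}). The next theorem describes these pieces.

\begin{theorem}\label{T2}
Let $(\Omega^n,g,f)$ be a static triple with $S\equiv\alpha(n,m)R^2$, scaled so that $R=m(n-1)$ and $\max f=1$. Then
\[ |\nabla f|^2+f^2=1 . \]
The set $Z=f^{-1}(1)$ is a closed connected submanifold of codimension $m$ with finite fundamental group, and $f=\cos\operatorname{dist}(\cdot,Z)$. The normal exponential map is a diffeomorphism from the normal disc bundle of $Z$ of radius $\pi/2$ onto $\Omega$.
\end{theorem}

We also answer the second question in dimension four, and for several values of $m$ in higher dimensions.

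\begin{theorem}\label{T3}
In Theorem \ref{T1}, suppose that $m=1$, or $m=n$, or $m=2$ and $n\le5$. Then the Ricci tensor is parallel. If $M$ is complete without boundary, its universal cover is, up to scale, $\mathbb S^m\times E^{n-m}$ with $\Ric_E=m\,g_E$, where $\mathbb S^1$ is to be replaced by $\mathbb R$.

In particular, a complete four-dimensional vacuum static space with $R>0$ and constant $S$ is covered, up to scale, by $\mathbb S^4$, $\mathbb S^2(1)\times\mathbb S^2(1/\sqrt2)$ or $\mathbb R\times\mathbb S^3$.
\end{theorem}

\begin{remark}
For $n=3$ we recover Theorem A. We do not settle the second question for the values of $m$ not listed in Theorem \ref{T3}; the first case left open is $n=5$, $m=3$. We make no claim for $R\le0$.
\end{remark}

The proof starts from a divergence identity of Robinson--Shen type \cite{Shen,Amb}. When $S$ is constant, it yields a divergence-free vector field $Y$. The main observation is that the Bochner formula for $Y$ contains no Weyl term. Its sign is decided by the largest eigenvalue of $\frac R{n-1}g-\Ric$, which the constancy of $S$ controls. This forces $Y=0$, however many components the zero set of $f$ has. The integer $m$ is then read off at a maximum of $f$, as in \cite{FG,HPW}.

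\section{Static spaces with positive scalar curvature}

Put $\Lambda=R/(n-1)>0$. Equation \eqref{static} is equivalent to
\begin{equation}\label{static2}
\nabla^2f=f(\Ric-\Lambda g),\qquad \Delta f=-\Lambda f .
\end{equation}
Along each geodesic, $f$ solves a linear homogeneous equation of second order. Hence $\nabla f\ne0$ on $f^{-1}(0)$. Since $\nabla^2f=0$ there, $f^{-1}(0)$ is a totally geodesic hypersurface.

The first lemma is a version of Qian's weighted Myers theorem \cite{Qian}. We include the proof because of the boundary.

\begin{lemma}\label{myers}
Let $\Omega$ be a connected, metrically complete Riemannian manifold, possibly with boundary. Suppose that $f$ solves \eqref{static2} with $\Lambda>0$, is positive in the interior and vanishes on $\partial\Omega$. Then $\Omega$ is compact, $\partial\Omega\ne\emptyset$, and $\pi_1(\Omega)$ is finite.
\end{lemma}

\begin{proof}
The boundary is totally geodesic, so the double of $\Omega$ has a complete $C^2$ metric. Join two interior points of $\Omega$ by a shortest path $\gamma:[0,L]\to\Omega$. By reflection, $\gamma$ also minimizes in the double, so it is a geodesic. If it touched $\partial\Omega$, it would be tangent to $\partial\Omega$ and hence contained in it. So $\gamma$ stays in the interior.

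Let $\ell=(\log f\circ\gamma)'$. Then $\Ric(\gamma',\gamma')=\Lambda+\ell'+\ell^2$. For $\varphi$ vanishing at $0$ and $L$, the second variation formula gives
\[ (n-1)\int\varphi'^2\ge\int(\Lambda+\ell'+\ell^2)\varphi^2=\int\Lambda\varphi^2+(\ell\varphi-\varphi')^2-\varphi'^2 . \]
Therefore $L\le\pi\sqrt{n/\Lambda}$, and $\Omega$ is compact. The same applies to its universal cover. Finally, $\Delta f=-\Lambda f<0$ is impossible on a closed manifold.
\end{proof}

Now suppose that $S$ is constant. The tensor $T=\Lambda g-\Ric$ satisfies
\[ \tr T=\Lambda,\qquad |T|^2=S-(n-2)\Lambda^2 . \]
Define the scale-invariant \emph{real} number $m=\Lambda^2/|T|^2\in(0,n]$. Then $S=\alpha(n,m)R^2$. Rescale $g$ so that $\Lambda=m$. With the contracted Bianchi identity, we have
\begin{equation}\label{norm}
\Ric=mg-T,\qquad \nabla^2f=-fT,\qquad \tr T=|T|^2=m,\qquad \dv T=0 .
\end{equation}
We identify symmetric tensors with endomorphisms and set
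\[ U=|\nabla f|^2+f^2,\qquad Y=\nabla f-T\nabla f . \]
By \eqref{norm},
\begin{equation}\label{UY}
\nabla U=2fY,\qquad \dv Y=-f\tr T+f|T|^2=0 .
\end{equation}

\begin{lemma}\label{bochner}
On $\{f>0\}$ we have
\[ \tfrac12\dv\big(f\nabla|Y|^2\big)\ \ge\ f|\nabla Y|^2+2f\big(m|Y|^2-T(Y,Y)\big). \]
\end{lemma}

\begin{proof}
Let $\psi=\nabla\log f$. By \eqref{norm},
\[ \nabla_i\psi_j=-T_{ij}-\psi_i\psi_j,\qquad \dv\psi=-m-|\psi|^2 . \]
Since $fY$ is a gradient, $\nabla_iY_j=\nabla_jY_i-\psi_iY_j+\psi_jY_i$. Apply $\nabla_i$ and sum over $i$. As $\dv Y=0$, the Ricci identity gives $\sum_i\nabla_i\nabla_jY_i=\Ric(Y)_j$. Hence
\begin{align*}
\Delta Y&=\Ric(Y)+(m+|\psi|^2)Y-\nabla_\psi Y-TY-\langle\psi,Y\rangle\psi\\
&=2(mY-TY)-\nabla_\psi Y+|\psi|^2Y-\langle\psi,Y\rangle\psi .
\end{align*}
Taking the inner product with $Y$, we obtain
\[ \frac1{2f}\dv\big(f\nabla|Y|^2\big)=|\nabla Y|^2+2\big(m|Y|^2-T(Y,Y)\big)+|\psi|^2|Y|^2-\langle\psi,Y\rangle^2 . \]
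The lemma follows from the Cauchy--Schwarz inequality.
\end{proof}

Behind this computation is the fact that $dU\wedge d\theta$ is a harmonic $2$-form for the Einstein metric $g+f^2d\theta^2$. Its Weitzenb\"ock formula sees only the curvature of planes containing $\partial_\theta$, which is given by $T$.

\section{Some algebraic inequalities}

\begin{lemma}\label{algT}
Let $T$ be a symmetric endomorphism of $\mathbb R^n$ with $\tr T=|T|^2=m>0$.
\begin{enumerate}[\rm(i)]
\item If $T\ge0$, then $m\ge1$.
\item If $m\ge1$, then the largest eigenvalue of $T$ is at most $m$.
\item If $m=n$, then $T$ is the identity.
\end{enumerate}
\end{lemma}

\begin{proof}
If $T\ge0$, then $m=|T|^2\le(\tr T)^2=m^2$. Every eigenvalue is at most $|T|=\sqrt m$, which gives (ii). Finally, $|T-I|^2=n-m$.
\end{proof}

For Theorem \ref{T3} we need a second lemma. Let $P$ be a symmetric endomorphism of $\mathbb R^d$ with $\tr P=|P|^2=1$. Work in an orthonormal eigenbasis of $P$, with eigenvalues $p_1,\dots,p_d$, and put
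\[ y=1-\tr P^3=\sum_ip_i^2(1-p_i). \]
For an algebraic curvature tensor $W$, write
\[ W(P,P)=\sum_{i\ne j}W_{ijij}p_ip_j,\qquad |W|^2=\sum_{i,j,k,l}W_{ijkl}^2 . \]

\begin{lemma}\label{algP}
With this notation:
\begin{enumerate}[\rm(i)]
\item $0\le y\le2$, and $y=0$ only if $P^2=P$;
\item $|W(P,P)|\le|W|\sqrt y$;
\item if $X$ is symmetric and $\tr(PX)=0$, then
\[ \sum_{i\ne j}\big(2-2p_i-2p_j+X_{ii}+X_{jj}\big)p_ip_j=-4y-2\tr(P^2X). \]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $|p_i|\le1$. For (ii), apply the Cauchy--Schwarz inequality together with $\sum_{i\ne j}W_{ijij}^2\le\frac12|W|^2$ and
\[ \sum_{i\ne j}p_i^2p_j^2=\sum_ip_i^2(1-p_i)(1+p_i)\le2y . \]
For (iii), we use $\sum_{j\ne i}p_j=1-p_i$ to get
\[ \sum_{i\ne j}p_ip_j=0,\qquad \sum_{i\ne j}p_i^2p_j=y,\qquad \sum_{i\ne j}X_{ii}p_ip_j=-\tr(P^2X). \qedhere \]
\end{proof}

\section{Proofs of the main theorems}

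\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
In the complete case, change the sign of $f$ if necessary and let $\Omega$ be the closure of a component of $\{f>0\}$. By Lemma \ref{myers} it is a static triple. So it suffices to treat a static triple $\Omega$. We normalize as in \eqref{norm}, with $\max f=1$, and put $Z=f^{-1}(1)$.

\emph{Step 1: $Y=0$.} At a point of $Z$ we have $T=-\nabla^2f\ge0$. By Lemma \ref{algT}\,(i), $m\ge1$. By Lemma \ref{algT}\,(ii), $T(Y,Y)\le m|Y|^2$ everywhere. The field $Y$ is smooth up to $\partial\Omega$, where $f$ vanishes. So integrating the inequality of Lemma \ref{bochner} gives
\[ 0\ge\int_\Omega f|\nabla Y|^2 . \]
Thus $Y$ is parallel. It vanishes on $Z$, hence everywhere. By \eqref{UY},
\begin{equation}\label{iso}
|\nabla f|^2+f^2=1,\qquad T\nabla f=\nabla f .
\end{equation}

\emph{Step 2: $m$ is an integer.} On $Z$ we have $f=1$ and $\nabla f=0$. Differentiating the first equation of \eqref{iso} twice there, we find
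\[ 0=\nabla^2U=2(T^2-T). \]
So $T$ is an orthogonal projection at each point of $Z$, and $m=\tr T$ is its rank.

\emph{Step 3: the tube around $Z$.} This step is a case of Wang's theory of transnormal functions \cite{Wang}. We give a direct argument. Let $q\in Z$. The Hessian of $f$ at $q$ has rank $m$. By the Morse lemma with parameters, there are coordinates $(u,w)\in\mathbb R^m\times\mathbb R^{n-m}$ centred at $q$ in which
\[ 1-f=|u|^2+h(w), \]
where $h\ge0$ vanishes at $0$ together with its first and second derivatives. At the points $(0,w)$, equation \eqref{iso} gives
\[ h\le(1-f)(1+f)=|\nabla f|^2\le C|Dh|^2 . \]
Choose $\varepsilon<1/(2C)$, and then a small $r$ with $\|D^2h\|\le\varepsilon$ on $B_{2r}$. For $w\in B_r$, the point $w'=w-Dh(w)/\varepsilon$ lies in $B_{2r}$. Taylor's formula gives
\[ 0\le h(w')\le h(w)-\frac{|Dh(w)|^2}{2\varepsilon}. \]
Hence $h\le2C\varepsilon h$, so $h=0$ on $B_r$. Therefore $Z$ is a closed submanifold of codimension $m$.

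Let $t=\arccos f\in[0,\pi/2]$. Off $Z$, this function is smooth and $|\nabla t|=1$, so the integral curves of $\nabla t$ are geodesics. Followed backwards from a point $x$, such a curve reaches $Z$ after length $t(x)$. Since $t$ is $1$-Lipschitz, $t=\operatorname{dist}(\cdot,Z)$. For small $\rho$, the normal exponential map identifies the disc bundle of radius $\rho$ with $\{t\le\rho\}$. The flow of $\nabla t$ carries $\{t=\rho\}$ diffeomorphically onto each later level set, up to $\partial\Omega=\{t=\pi/2\}$. So $\Omega$ is the disc bundle of radius $\pi/2$.

In particular, $Z$ is connected and $\pi_1(Z)=\pi_1(\Omega)$. This group is finite by Lemma \ref{myers}. Thus $Z$ is not a circle, which means that $m\ne n-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We first show that $T$ is parallel on a static triple. On $\{0<t<\pi/2\}$, write $g=dt^2+g_t$. Let $\Sigma_t$ be the level sets, which are closed manifolds of dimension $d=n-1$. By \eqref{iso}, $T=dt\otimes dt+P$ with $P$ tangent to $\Sigma_t$, and
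\[ \tr P=|P|^2=m-1 . \]
From $f=\cos t$ and \eqref{norm}, the shape operator of $\Sigma_t$ is
\begin{equation}\label{shape}
A=\nabla^2t=\cot t\,P .
\end{equation}

If $m=n$, then $T=g$ by Lemma \ref{algT}\,(iii). If $m=1$, then $P=0$, so $dt$ and $T$ are parallel.

Now let $m=2$ and $d\in\{3,4\}$. The Laplacian of $\det P$ and related quantities were used for four-dimensional Ricci solitons by Cheng and Zhou \cite{CZ}. Here we derive a first order inequality for $y=1-\tr P^3$ and integrate it from the boundary.

Let $D$ be the Levi-Civita connection of $g_t$, and let $r$ be its Ricci endomorphism. A dot denotes the $t$-derivative in the product structure defined by the flow of $\nabla t$. Since $P$ commutes with $A$, we have $\dot P=\nabla_{\partial_t}P$, which is symmetric. Moreover,
\begin{equation}\label{traces}
\tr\dot P=0,\qquad \tr(P\dot P)=0,\qquad \tr(P\ddot P)=-|\dot P|^2 .
\end{equation}
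Since $\Ric(\partial_t,\cdot)$ vanishes on $T\Sigma_t$ and $\tr A=\cot t$, the Codazzi equation shows that $P$ is divergence free on $\Sigma_t$. By the Gauss and Riccati equations, the tangential part of $\Ric$ is $r-\dot A-(\tr A)A$. It equals $2I-P$ by \eqref{norm}. Inserting \eqref{shape}, we obtain
\begin{equation}\label{ric}
r=2I-2P+\cot t\,\dot P .
\end{equation}
In particular, $g_t$ has scalar curvature $2(d-1)$.

The variation $\dot g_t=2\cot t\,P$ is divergence free and has constant trace on $\Sigma_t$. The formula for the variation of the Ricci tensor \cite[1.174]{Besse} therefore gives
\[ \dot r=\cot t\,\big(D^*DP-2\mathring RP+[r,P]\big). \]
Here $\langle\mathring RP,P\rangle=\sum_{i\ne j}K_{ij}p_ip_j$, where $K_{ij}$ are the sectional curvatures of $g_t$ in an eigenframe of $P$. Take the trace against $P$. The commutator drops out, and $\langle D^*DP,P\rangle=|DP|^2$ because $|P|$ is constant. By \eqref{traces} and \eqref{ric}, the left side becomes $-\cot t\,|\dot P|^2$. Thus
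\begin{equation}\label{simons}
|DP|^2+|\dot P|^2=2\sum_{i\ne j}K_{ij}p_ip_j .
\end{equation}

Let $W$ be the Weyl tensor of $g_t$, and put $X=\cot t\,\dot P$. By \eqref{ric},
\[ K_{ij}=W_{ijij}+\frac{2-2p_i-2p_j+X_{ii}+X_{jj}}{d-2}. \]
Since $\dot y=-3\tr(P^2\dot P)$, Lemma \ref{algP}\,(iii) turns \eqref{simons} into
\begin{equation}\label{key}
|DP|^2+|\dot P|^2=2W(P,P)+c\,(\cot t\,\dot y-6y),\qquad c=\frac4{3(d-2)}\ge\frac23 .
\end{equation}

Let a bar denote the average over $\Sigma_t$. The mean curvature of $\Sigma_t$ is constant on $\Sigma_t$, so averaging commutes with $\partial_t$. We claim that
\begin{equation}\label{weyl}
2\,\overline{W(P,P)}\le\tfrac12\,\overline{|\dot P|^2}+4\cot^2t\;\bar y .
\end{equation}
For $d=3$ this holds because $W=0$. For $d=4$, Theorem \ref{T2} shows that $\Sigma_t$ is a circle bundle over $Z$, so $\chi(\Sigma_t)=0$. Its scalar curvature is $6$. By \eqref{traces} and \eqref{ric}, its traceless Ricci tensor satisfies $|\mathring r|^2=3+\cot^2t\,|\dot P|^2$. The Chern--Gauss--Bonnet formula reads
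\[ 0=32\pi^2\chi(\Sigma_t)=\int_{\Sigma_t}\Big(|W|^2-2|\mathring r|^2+\frac{6^2}{6}\Big). \]
Hence $\overline{|W|^2}=2\cot^2t\;\overline{|\dot P|^2}$. By Lemma \ref{algP}\,(ii),
\[ 2\,\overline{W(P,P)}\le2\sqrt2\,\cot t\,\Big(\overline{|\dot P|^2}\;\bar y\Big)^{1/2}, \]
and \eqref{weyl} follows.

Average \eqref{key}, and use \eqref{weyl} and $4\le6c$. This gives
\begin{equation}\label{mono}
\overline{|DP|^2}+\tfrac12\,\overline{|\dot P|^2}\le\frac{c\cot t}{(\sin t\cos t)^6}\,\frac d{dt}\Big[(\sin t\cos t)^6\,\bar y\Big].
\end{equation}
So $(\sin t\cos t)^6\,\bar y$ is nondecreasing. By Lemma \ref{algP}\,(i), it is nonnegative and tends to $0$ as $t\to\pi/2$. Hence $y\equiv0$ and $P^2=P$. Then \eqref{mono} gives $DP=0$ and $\dot P=0$, and so $\nabla_{\partial_t}T=0$. For $v$ tangent to $\Sigma_t$, the tangential part of $\nabla_vT$ is $D_vP=0$. Its remaining components vanish as well, because
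\[ (\nabla_vT)\partial_t=(I-T)Av=\cot t\,(P-P^2)v=0 . \]
Thus $T$ is parallel on $\{0<t<\pi/2\}$, and by continuity on $\Omega$.

Finally, let $M$ be complete without boundary. Apply the above to all components of $\{f>0\}$ and of $\{-f>0\}$, whose union is dense. We find that $T$ is a parallel projection of rank $m$ on $M$, with $T\nabla f=\nabla f$. By de Rham's theorem, the universal cover splits as $N^m\times E^{n-m}$ along the image and the kernel of $T$. By \eqref{norm}, $\Ric_E=m\,g_E$. The function $f$ depends only on $N$ and satisfies $\nabla^2f=-fg_N$ there. So $N=\mathbb R$ if $m=1$, and $N=\mathbb S^m$ if $m\ge2$, by Obata's theorem \cite{Ob}.

For $n=4$, Theorem \ref{T1} leaves only $m=1,2,4$. Einstein manifolds of dimension two or three have constant curvature, and the last assertion follows.
\end{proof}

\end{document}
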